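\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\NSE}{\operatorname{NSE}}
\newcommand{\aNSE}{\operatorname{aNSE}}
\newcommand{\wNSE}{\operatorname{wNSE}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\labb}{\lambda_{\mathrm{best}}}
\newcommand{\taubb}{\tau_{\mathrm{best}}}

\title{\bf The Worst-Case Error of the Generalized $\ell_2^2$-LASSO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signal $x_0\in\R^n$ is observed through $y=Ax_0+\sigma v\in\R^m$, where $A$ and $v$ are standard Gaussian, and is estimated by a minimizer $\hat x$ of $\frac12\|y-Ax\|^2+\sigma\la f(x)$, where $f$ is convex. Thrampoulidis, Panahi and Hassibi computed the limit $\eta(\la)$ of $\NSE(\sigma)=\|\hat x-x_0\|^2/\sigma^2$ as $\sigma\to0$. They conjectured that it equals $\sup_\sigma\NSE(\sigma)$. We settle this conjecture. It is true at every $\la$ for the $\ell_1$, $\ell_{1,2}$ and nuclear norms, and it is true for every convex $f$ at the optimal parameter $\labb$. It is false in general, and can fail by an arbitrarily large factor even when $f$ is a norm. We find the bound that replaces it: an explicit quantity $\omega(\la)$, determined by the Gaussian distance to the scaled subdifferential, which holds for every convex $f$ and is the best possible bound in terms of that distance. It exceeds $\eta(\la)$ unless $\la=\labb$ or $f$ is differentiable at $x_0$. The results rest on a finite-sample description of $\NSE(\sigma)$ that holds for all $\sigma>0$ on a single event.
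\end{abstract}

\section{Introduction}

\subsection{Generalized LASSO}
Let $y=Ax_0+\sigma v$ be $m$ noisy linear measurements of $x_0\in\R^n$. The generalized $\ell_2^2$-LASSO is the estimator
\begin{equation}\label{eq:lasso}
\hat x\in\arg\min_x\ \tfrac12\|y-Ax\|^2+\sigma\la f(x),
\end{equation}
where $\|\cdot\|$ is the Euclidean norm. The convex function $f$ encodes prior knowledge about $x_0$. The standard choices are the $\ell_1$-norm for sparse vectors, the $\ell_{1,2}$-norm for block-sparse vectors and the nuclear norm for low-rank matrices.

As $\sigma\to0$, the error of \eqref{eq:lasso} depends on $f$ and $x_0$ only through the subdifferential $\partial f(x_0)$. For the standard choices this means the sparsity or the rank, and not the size of the entries. A small-noise formula is therefore easy to use, but it is a guarantee only if small noise is the least favorable case. This paper determines when it is.

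\subsection{Performance Analysis and Related Literature}
For $f=\|\cdot\|_1$ and Gaussian $A$, the limiting error of \eqref{eq:lasso} was predicted by Donoho, Maleki and Montanari \cite{DMM} and established by Bayati and Montanari \cite{BM}. The minimax noise sensitivity in \cite{DMM} is a supremum over signals of an infimum over $\la$, so the parameter there is retuned for each signal and noise level. Stojnic \cite{Sto} brought Gordon's comparison inequality \cite{Gor} to the constrained LASSO, and Oymak, Thrampoulidis and Hassibi \cite{OTH} extended his analysis to general $f$. Our starting point is the theorem of Thrampoulidis, Panahi and Hassibi \cite{TPH}, which gives the small-noise error of \eqref{eq:lasso} for general convex $f$. Following numerical evidence in \cite{OTH}, they conjectured that this is the worst case over $\sigma$.

The analogous statement is a theorem for the constrained LASSO \cite{Sto,OTH,Han} and for proximal denoising \cite{OH,DG}. For the square-root LASSO, a bound valid at all noise levels appears in \cite{TOH14}, but it is larger than the small-noise value. For \eqref{eq:lasso} itself, the error at a \emph{fixed} $\sigma$ is now known to be governed by fixed-point equations. See \cite{TAH,CM} for asymptotic results with general convex regularizers, and \cite{MM,CMW} for finite-sample results with the $\ell_1$-norm. These works do not compare different noise levels at a fixed $\la$, and we know of no earlier proof or disproof of the conjecture. Al-Ghattas \cite{AG} recently found a different failure of monotonicity: shrinking a convex constraint can increase the risk of denoising.

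\subsection{Our Contribution}
We first extend the theorem of \cite{TPH} from the limit $\sigma\to0$ to all $\sigma$ simultaneously, with an explicit probability bound (Theorem \ref{thm:unif}). The equations in that result are the known ones. What we add is uniformity in $\sigma$, with no assumption of separability, smoothness or strong convexity on $f$.

The main results concern the supremum over $\sigma$. Theorem \ref{thm:norms} proves the conjecture for the three standard norms. Theorem \ref{thm:general} gives the optimal bound for general $f$, and determines exactly when it agrees with the conjectured one. Theorem \ref{thm:counter} shows that the conjectured bound does not hold even up to a constant factor.

Several tools are borrowed. The probabilistic input is the convex Gaussian min-max theorem \cite{Sto,TOH15}. Writing the fixed-point equations as a convex problem in $L^2$ follows \cite{CMW}. Obtaining uniformity from the stability of near-minimizers follows \cite{MM}, where the parameter is $\la$. The use of Stein's formula to compare low-rank signals of different sizes goes back to Donoho and Gavish \cite{DG}.

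\section{Result}

\subsection{Setup}

\subsubsection{Assumptions}
The entries of $A\in\R^{m\times n}$ and $v\in\R^m$ are independent $\mathcal N(0,1)$ variables. The function $f:\R^n\to\R$ is convex, $x_0$ does not minimize $f$, and $\la>0$. Thus $S:=\partial f(x_0)$ is a compact convex set that does not contain $0$. Put
\[
f_\sigma(w):=\frac{f(x_0+\sigma w)-f(x_0)}{\sigma}\quad(\sigma>0),\qquad f_0(w):=\max_{s\in S}s^Tw .
\]
By convexity $f_\sigma$ is nondecreasing in $\sigma$, and $f_\sigma\downarrow f_0$ as $\sigma\downarrow0$.

\subsubsection{Worst-case and asymptotic NSE}
Let $\NSE(\sigma):=\|\hat x-x_0\|^2/\sigma^2$, and write
\[
\wNSE:=\sup_{\sigma>0}\NSE(\sigma),\qquad \aNSE:=\lim_{\sigma\to0}\NSE(\sigma).
\]
Our statements hold for every choice of the minimizers $\hat x$. Statements about $\aNSE$ hold for both the upper and the lower limit.

\subsubsection{Gaussian squared distance}
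Let $h\sim\mathcal N(0,I_n)$, and let $\Pi_\tau$ be the projection of $h$ onto $\tau S$. Set
\[
D(\tau):=\E\|h-\Pi_\tau\|^2,\qquad C(\tau):=\E(h-\Pi_\tau)^T\Pi_\tau .
\]
The function $D$ is strictly convex, and $D'(\tau)=-2C(\tau)/\tau$ for $\tau>0$ \cite{ALMT,OTH}. Let $\taubb\ge0$ be its minimizer. We always assume $m>D(\taubb)$. The set of $\tau>0$ with $m-D(\tau)>\max\{0,C(\tau)\}$ is then an open interval, and
\[
\map(\tau):=\tau\,\frac{m-D(\tau)-C(\tau)}{\sqrt{m-D(\tau)}}
\]
is an increasing bijection from it onto $(0,\infty)$ \cite{OTH}, \cite[Lem.~2.1]{TPH}. Define
\[
\tau_0:=\map^{-1}(\la),\qquad \eta(\la):=\frac{D(\tau_0)}{m-D(\tau_0)},\qquad \labb:=\taubb\sqrt{m-D(\taubb)} .
\]
The theorem of \cite{TPH} says that $\aNSE$ is asymptotically $\eta(\la)$. The conjecture says the same of $\wNSE$.

\subsection{Result}

\subsubsection{Regime of operation}
For the probabilistic statements we fix $\eps\in(0,1)$ and assume that
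\begin{equation}\label{eq:regime}
n\le m/\eps,\qquad\text{and for some }t>0:\quad D(t)\le(1-\eps)m,\quad \eps\le\frac{\la}{t\sqrt m}\le\frac1\eps .
\end{equation}
This is the linear regime of \cite{TPH}, with the scale of $\la$ made explicit. For example, the last condition holds with $t=\taubb$ and a suitable $\eps$ when $\la$ is within a constant factor of $\labb>0$. The letters $c,K$ denote positive constants that depend only on $\eps$ and may change from line to line.

\subsubsection{Preliminaries}
\begin{defn}\label{def:fp}
A triple $(R,N,\tau)$ with $0\le R<m$ and $\tau>0$ is a \emph{fixed point at level $\sigma\ge0$} if
\begin{equation}\label{eq:fp}
R=\E\|Z\|^2,\qquad N=\E\,h^TZ,\qquad \la=\tau\,\frac{m-N}{\sqrt{m-R}},
\end{equation}
where $Z:=\arg\min_z\{\frac12\|z-h\|^2+\tau f_{\sigma/\sqrt{m-R}}(z)\}$.
\end{defn}
Here $R$ is the risk of a proximal denoiser and $N$ is its number of degrees of freedom.

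\begin{lem}\label{lem:fp}
For each $\sigma\ge0$ there is exactly one fixed point. Put $\eta_\sigma:=R/(m-R)$. At $\sigma=0$ the fixed point is $(D(\tau_0),\,D(\tau_0)+C(\tau_0),\,\tau_0)$, and $\lim_{\sigma\to0}\eta_\sigma=\eta_0=\eta(\la)$.
\end{lem}

\begin{defn}\label{def:omega}
A pair $(R,N)$ with $0\le R<m$ and $0\le N\le\min\{m,n\}$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
\frac{(m-N)(N-R)}{\sqrt{m-R}}\ \ge\ \frac{\la}{t}\Big(N-\sqrt{R\,D(t)}\Big)\qquad\text{for all }t>0 .
\end{equation}
Let $\omega(\la)$ be the maximum of $R/(m-R)$ over admissible pairs.
\end{defn}
The maximum is finite and attained (Appendix \ref{app:pre}). It depends only on $m,n,\la$ and the function $D$.

\subsubsection{Theorems}
\begin{thm}[All noise levels]\label{thm:unif}
Assume \eqref{eq:regime}, and let $0<\delta\le1$. With probability at least $1-K\delta^{-2}e^{-cm\delta^4}$, the following holds for all $\sigma>0$: problem \eqref{eq:lasso} has a minimizer, and every minimizer satisfies
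\[
\big|\sqrt{\NSE(\sigma)}-\sqrt{\eta_\sigma}\big|\le\delta .
\]
In particular, as $m\to\infty$ with $\eps$ fixed, $\aNSE-\eta(\la)\to0$ and $\wNSE-\sup_{\sigma>0}\eta_\sigma\to0$ in probability.
\end{thm}

The conjecture is thus the deterministic statement $\sup_{\sigma>0}\eta_\sigma=\eta(\la)$, up to $o(1)$.

\begin{thm}[Standard norms]\label{thm:norms}
Arrange the coordinates of $x$ into disjoint matrices $X_1,\dots,X_J$ of any sizes, and let $f(x)=\sum_ja_j\|X_j\|_*$ with $a_j>0$. Then, for all $x_0\neq0$, $m>D(\taubb)$ and $\la>0$,
\[
\sup_{\sigma>0}\eta_\sigma=\eta(\la).
\]
This covers the $\ell_1$-norm, the $\ell_{1,2}$-norm, their weighted versions and the nuclear norm.
\end{thm}

\begin{thm}[General regularizers]\label{thm:general}
Let $f$ be any convex function.
\begin{enumerate}
\item[(i)] $\eta(\la)\le\sup_{\sigma>0}\eta_\sigma\le\omega(\la)$. If $\la=\theta\labb$ with $0<\theta<4$, then
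\begin{equation}\label{eq:theta}
1+\omega(\la)\le\frac{1+\eta(\labb)}{\theta\,(2-\sqrt\theta)^2}.
\end{equation}
\item[(ii)] $\omega(\la)=\eta(\la)$ if and only if $\la=\labb$ or $f$ is differentiable at $x_0$.
\item[(iii)] Assume \eqref{eq:regime}, $n\ge2$ and $m\ge K$. There is a convex $f^\circ:\R^n\to\R$, not minimized at $0$, such that the instance $(f^\circ,x_0=0)$ with the same $m$ and $\la$ satisfies $|\sqrt{D^\circ(t)}-\sqrt{D(t)}|\le\sqrt3$ for all $t>0$, and
\[
\big|\sqrt{\eta^\circ(\la)}-\sqrt{\eta(\la)}\big|\le Km^{-1/4},\qquad
\big|\sqrt{\eta^\circ_\sigma}-\sqrt{\omega(\la)}\big|\le Km^{-1/4}\quad\text{for all }\sigma\ge\sqrt m .
\]
\end{enumerate}
\end{thm}

\begin{thm}[Unbounded failure]\label{thm:counter}
For every $T>0$ there is $L>1$ with the following property. Let $n\ge L^3$ be a multiple of $10$, and take
\[
m=\frac n2,\qquad \la=\frac{\sqrt n}{L},\qquad f(x)=\frac{L+1}2\|x\|_1+\frac{L-1}2\Big|\sum_ix_i\Big| .
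\]
Then there is an $(n/10)$-sparse $x_0$ for which \eqref{eq:regime} holds with $\eps$ depending only on $L$, and
\[
\eta(\la)\le16,\qquad \sup_{\sigma>0}\eta_\sigma\ge T .
\]
\end{thm}

\subsection{Remarks}

\subsubsection{Optimal tuning}
Suppose $\labb>0$. The function $\eta$ is smallest at $\labb$, so Theorem \ref{thm:general} gives, for every convex $f$,
\[
\min_{\la>0}\ \sup_{\sigma>0}\eta_\sigma=\frac{D(\taubb)}{m-D(\taubb)} .
\]
In \cite{TPH} this minimax interpretation was conditional on the conjecture. Inequality \eqref{eq:theta} limits the cost of mistuning, uniformly in $f$, $x_0$ and $\sigma$.

\subsubsection{Sharpness}
Take the function $D$ of a $k$-sparse vector under the $\ell_1$-norm. Fix $k/n<1$, $m/n$ and $\la/\sqrt n$, with $\la\ne\labb$. Then $\eta(\la)$ and $\omega(\la)$ do not depend on $n$, and $\omega(\la)>\eta(\la)$ by part (ii). The regularizer $f^\circ$ of part (iii) has $\aNSE\to\eta(\la)$ and $\wNSE\to\omega(\la)$. So the conjecture fails for some regularizer at every $\la$ other than $\labb$, whether larger or smaller. The $\ell_1$-norm has the same $D$ asymptotically, yet its $\wNSE$ tends to $\eta(\la)$. Unlike $\aNSE$, therefore, $\wNSE$ is not determined by $D$.

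\subsubsection{Why the conjecture can fail}
At a fixed threshold $\tau$, small noise is always least favorable: $R\le D(\tau)$, as in \cite{OH}. But \eqref{eq:lasso} fixes $\la$, and the threshold that solves \eqref{eq:fp} moves with $\sigma$. It can move to a worse value. In Theorem \ref{thm:counter} the estimator passes, as $\sigma$ grows, close to nonnegative least squares with $m=n/2$, which is at its phase transition.

\subsubsection{Scope}
We do not claim that the rate $m^{-1/4}$ in Theorem \ref{thm:unif} is optimal. That theorem also does not cover sequences with $\la/\labb\to0$ or $\infty$. Theorem \ref{thm:norms} and parts (i) and (ii) of Theorem \ref{thm:general} are exact statements about $\eta_\sigma$, and hold for every $\la>0$.

\section{Proof Outline}
Complete proofs are in the Appendix. The main steps are as follows.

\subsection{Gordon's Optimization}
In the variable $w=(x-x_0)/\sigma$, the noise level enters \eqref{eq:lasso} only through $f_\sigma$. The Gaussian min-max theorem reduces the problem to a deterministic convex one, whose optimality conditions are \eqref{eq:fp}. Its optimal value is bounded and monotone in $\sigma$. We cut $(0,\infty)$ into $O(\delta^{-2})$ intervals on which that value is almost constant. By monotonicity of $f_\sigma$, two applications of the min-max theorem control a whole interval.

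\subsection{Comparison of Noise Levels}
For the standard norms, we show that $N$ and $n-2N+R$ are both largest at $\sigma=0$ when $\tau$ is fixed. These two inequalities are enough to control the movement of $\tau$. They follow from a stochastic ordering of singular values.

For general $f$, the only information available is $f_\sigma\ge f_0$. Combined with the optimality conditions, it gives \eqref{eq:adm}. To see that nothing is lost, we show that every function $D$ is essentially that of a body of revolution. For such a body, any admissible pair is realized by adding one cone-shaped piece to the regularizer.

\begin{thebibliography}{99}\small
\bibitem{TPH} C.~Thrampoulidis, A.~Panahi, B.~Hassibi, Asymptotically exact error analysis for the generalized $\ell_2^2$-LASSO, arXiv:1502.06287.
\bibitem{DMM} D.~Donoho, A.~Maleki, A.~Montanari, The noise-sensitivity phase transition in compressed sensing, arXiv:1004.1218.
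\bibitem{BM} M.~Bayati, A.~Montanari, The LASSO risk for Gaussian matrices, \emph{IEEE Trans. Inf. Theory} 58 (2012).
\bibitem{Sto} M.~Stojnic, A framework to characterize performance of LASSO algorithms, arXiv:1303.7291.
\bibitem{Gor} Y.~Gordon, On Milman's inequality and random subspaces which escape through a mesh in $\R^n$, \emph{Geometric Aspects of Functional Analysis}, Springer, 1988.
\bibitem{OTH} S.~Oymak, C.~Thrampoulidis, B.~Hassibi, The squared-error of generalized LASSO: a precise analysis, arXiv:1311.0830.
\bibitem{Han} Q.~Han, Noisy linear inverse problems under convex constraints: exact risk asymptotics in high dimensions, arXiv:2201.08435.
\bibitem{OH} S.~Oymak, B.~Hassibi, Sharp MSE bounds for proximal denoising, arXiv:1305.2714.
\bibitem{DG} D.~Donoho, M.~Gavish, Minimax risk of matrix denoising by singular value thresholding, arXiv:1304.2085.
\bibitem{TOH14} C.~Thrampoulidis, S.~Oymak, B.~Hassibi, Simple error bounds for regularized noisy linear inverse problems, arXiv:1401.6578.
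\bibitem{TAH} C.~Thrampoulidis, E.~Abbasi, B.~Hassibi, Precise error analysis of regularized $M$-estimators in high-dimensions, arXiv:1601.06233.
\bibitem{CM} M.~Celentano, A.~Montanari, Fundamental barriers to high-dimensional regression with convex penalties, arXiv:1903.10603.
\bibitem{MM} L.~Miolane, A.~Montanari, The distribution of the Lasso: uniform control over sparse balls and adaptive parameter tuning, \emph{Ann. Statist.} 49 (2021).
\bibitem{CMW} M.~Celentano, A.~Montanari, Y.~Wei, The Lasso with general Gaussian designs with applications to hypothesis testing, arXiv:2007.13716.
\bibitem{AG} O.~Al-Ghattas, Risk reversal for least squares estimators under nested convex constraints, arXiv:2601.16041.
\bibitem{TOH15} C.~Thrampoulidis, S.~Oymak, B.~Hassibi, Regularized linear regression: a precise analysis of the estimation error, \emph{COLT} 2015.
\bibitem{ALMT} D.~Amelunxen, M.~Lotz, M.~McCoy, J.~Tropp, Living on the edge: phase transitions in convex programs with random data, \emph{Inf. Inference} 3 (2014).
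\bibitem{CST} E.~Cand\`es, C.~Sing-Long, J.~Trzasko, Unbiased risk estimates for singular value thresholding and spectral estimators, \emph{IEEE Trans. Signal Process.} 61 (2013).
\bibitem{Roc} R.~T.~Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.
\end{thebibliography}

\appendix
\section*{Appendix}

\section{Preliminaries}\label{app:pre}
Every instance with $m>D(\taubb)$ satisfies \eqref{eq:regime} for some $\eps>0$, so we may assume \eqref{eq:regime} throughout. Put
\[
\xi:=h/\sqrt m,\qquad \nu:=\sqrt{n/m},\qquad F_\sigma:=(\la/m)f_\sigma,\qquad \bar S:=(\la/m)S .
\]
Let $\Hc$ be the Hilbert space of square-integrable functions $W=W(h)\in\R^n$, with $\langle W,W'\rangle=\E\,W^TW'$. Thus $\|\xi\|_\Hc=\nu$. For $u\ge0$ let $\psi(u):=(\E\dist^2(u\xi,\bar S))^{1/2}$. For $u>0$,
\begin{equation}\label{eq:psi}
\psi(u)=u\sqrt{D(t)/m},\qquad t=\la/(u\sqrt m).
\end{equation}
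We write $u_*$ and $d$ for the values of $u$ and $D(t)/m$ at the $t$ in \eqref{eq:regime}. Then $\eps\le u_*\le1/\eps$ and $d\le1-\eps$.

Let $F:\R^n\to\R$ be convex, with $F(0)=0$ and $F\ge F_0$. Using the point of $\bar S$ nearest to $u\xi$ gives $F(w)\ge u\,\xi^Tw-\|w\|\dist(u\xi,\bar S)$. Hence
\begin{equation}\label{eq:minor}
\E F(W)\ge u\langle\xi,W\rangle-\|W\|_\Hc\,\psi(u)\qquad(W\in\Hc,\ u\ge0).
\end{equation}
Define the convex functional
\[
J_F(W):=\tfrac12\Big(\sqrt{1+\|W\|_\Hc^2}-\langle\xi,W\rangle\Big)_+^2+\E F(W),
\]
and, for $a,\alpha\ge0$,
\[
B(a,\alpha):=\sqrt{1+a^2}-\frac{1+a\alpha}{\sqrt{1+\alpha^2}}\ \ge\ \frac{(a-\alpha)^2}{2(1+\alpha^2)\sqrt{1+a^2}} .
\]
The inequality follows from $(1+a^2)(1+\alpha^2)-(1+a\alpha)^2=(a-\alpha)^2$. To any $W\in\Hc$ we attach the numbers
\[
\alpha:=\|W\|_\Hc,\qquad \gamma:=\sqrt{1+\alpha^2},\qquad b:=\langle\xi,W\rangle,\qquad r:=\gamma-b .
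\]
We will often use the identity $b-\alpha^2/\gamma=1/\gamma-r$.

\begin{lem}\label{lem:J}
$J_F$ has a unique minimizer $W$. It is characterized by
\begin{equation}\label{eq:kkt}
r>0,\qquad s:=r(\xi-W/\gamma)\in\partial F(W)\quad\text{a.s.}
\end{equation}
Moreover,
\begin{equation}\label{eq:growth}
J_F(W')\ge J_F(W)+r\,B(\|W'\|_\Hc,\alpha)\qquad\text{for all }W'\in\Hc,
\end{equation}
and
\begin{equation}\label{eq:adm2}
0\le b\le\gamma\nu^2,\qquad r(1/\gamma-r)\ge ub-\alpha\psi(u)\quad\text{for all }u\ge0 .
\end{equation}
\end{lem}

\begin{proof}
From $\frac12x_+^2\ge u_*x-u_*^2/2$ and \eqref{eq:minor},
\begin{equation}\label{eq:coer}
J_F(W)\ge u_*(\gamma-\alpha\sqrt d)-u_*^2/2 .
\end{equation}
So $J_F$ is coercive. It is lower semicontinuous by Fatou's lemma, since $F$ has a linear minorant. Hence it has a minimizer $W$.

The first term of $J_F$ is differentiable, with gradient $-s$ at $W$, where $s=r_+(\xi-W/\gamma)$. Therefore $\E F(W')\ge\E F(W)+\langle s,W'-W\rangle$ for all $W'$. Take $W'$ equal to a rational vector on an arbitrary event and to $W$ elsewhere. This shows that $s\in\partial F(W)$ a.s. Taking $W'=0$ gives $\E F(W)\le\langle s,W\rangle$. If $r\le0$, then $s=0$ and $\E F(W)\le0$, whereas \eqref{eq:minor} gives $\E F(W)\ge u_*(\gamma-\alpha\sqrt d)>0$. This proves \eqref{eq:kkt}.

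Conversely, assume \eqref{eq:kkt}. Then $\langle s,W\rangle=r(1/\gamma-r)$. Using $\frac12x_+^2\ge rx-r^2/2$ and the subgradient inequality, we get
\[
J_F(W')\ge J_F(W)+r\Big(\sqrt{1+\|W'\|_\Hc^2}-\frac{1+\langle W,W'\rangle}{\gamma}\Big).
\]
By Cauchy--Schwarz this gives \eqref{eq:growth}, and the bracket vanishes only at $W'=W$. This paragraph remains valid if $\xi$ is replaced by any other element of $\Hc$.

The second part of \eqref{eq:adm2} follows from $\langle s,W\rangle\ge\E F(W)$ and \eqref{eq:minor}. For the first part, \eqref{eq:kkt} says that $W/\gamma=P(\xi)$, where $P$ is the proximal map of $z\mapsto F(\gamma z)/(r\gamma)$. Both $P$ and $\mathrm{id}-P$ are monotone, and $\E\xi=0$. Hence $0\le\langle\xi,P(\xi)\rangle\le\nu^2$.
\end{proof}

\paragraph{Change of variables.}
Set
\begin{equation}\label{eq:dict}
Z=\frac{\sqrt m}{\gamma}W,\qquad R=\frac{m\alpha^2}{\gamma^2},\qquad N=\frac{mb}{\gamma},\qquad \tau=\frac{\la}{r\sqrt m}.
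\end{equation}
Then $\alpha^2=R/(m-R)$, $\sqrt{m-R}=\sqrt m/\gamma$ and $r=\gamma(m-N)/m$. For $F=F_\sigma$, the inclusion in \eqref{eq:kkt} reads $h-Z\in\tau\,\partial f_{\sigma/\sqrt{m-R}}(Z)$. So \eqref{eq:kkt} is equivalent to Definition \ref{def:fp}. By \eqref{eq:psi}, a pair $(R,N)$ is admissible exactly when $r\ge0$ and \eqref{eq:adm2} holds. We then also call $(\alpha,b)$ admissible. In particular, the minimizer of each $J_F$ gives an admissible pair.

\paragraph{Bounds on admissible pairs.}
Substituting $b=\gamma-r$ in \eqref{eq:adm2} gives
\begin{equation}\label{eq:key}
r(1/\gamma+u-r)\ge u\gamma-\alpha\psi(u).
\end{equation}
At $u=u_*$ the right side is at least $u_*\gamma(1-\sqrt d)$. The left side is at most $r(1+u_*-r)\le(1+u_*)^2/4$. Hence every admissible pair satisfies
\begin{equation}\label{eq:apriori}
\gamma\le K,\qquad c\le r\le K .
\end{equation}
The admissible set is therefore compact and nonempty, and $\omega(\la)$ is attained. Taking $u=r$ in \eqref{eq:key} gives $\alpha/\gamma\le\psi(r)/r$, that is,
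\begin{equation}\label{eq:RD}
R\le D(\tau).
\end{equation}

\paragraph{Proof of Lemma \ref{lem:fp}.}
Existence and uniqueness follow from Lemma \ref{lem:J}. Write $W_\sigma$ for the minimizer of $J_{F_\sigma}$, $\alpha_\sigma=\sqrt{\eta_\sigma}$ for its norm, and $V_\sigma$ for the minimum. At $\sigma=0$ we have $Z=h-\Pi_\tau$. So $R=D(\tau)$, $N=D(\tau)+C(\tau)$ and $\la=\map(\tau)$, as claimed.

The value $V_\sigma$ is nondecreasing in $\sigma$. It lies in $[-u_*^2/2,\,1/2]$, by \eqref{eq:coer} and $J_F(0)=1/2$. For $\sigma\le\sigma'$ we have $J_{F_\sigma}(W_{\sigma'})\le V_{\sigma'}$, so \eqref{eq:growth} and \eqref{eq:apriori} give
\begin{equation}\label{eq:stab}
(\alpha_{\sigma'}-\alpha_\sigma)^2\le K(V_{\sigma'}-V_\sigma).
\end{equation}
For bounded $W$, dominated convergence gives $J_{F_\sigma}(W)\to J_{F_0}(W)$ as $\sigma\to0$. Bounded functions are dense in $\Hc$, and $J_{F_0}$ is continuous. Hence $V_\sigma\to V_0$, and $\alpha_\sigma\to\alpha_0$. \qed

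\section{Proof of Theorem \ref{thm:unif}}
The vectors $(\hat x-x_0)/\sigma$ are the minimizers of
\[
P_\sigma(w):=\frac{\|Aw-v\|^2}{2m}+F_\sigma(w)=\max_z\Big\{\frac{z^T(Aw-v)}{\sqrt m}-\frac{\|z\|^2}2\Big\}+F_\sigma(w).
\]
We use the Gaussian min-max theorem in the following form \cite{TOH15,TAH}. Let $\mathbf G,\mathbf g,\mathbf h$ be independent and standard Gaussian. Let $a$ and $z$ range over compact sets, and let $\varphi$ be continuous. Put
\[
\Phi=\min_a\max_z\ \{z^T\mathbf Ga+\varphi(a,z)\},\qquad
\tilde\Phi=\min_a\max_z\ \{\|a\|\mathbf g^Tz+\|z\|\mathbf h^Ta+\varphi(a,z)\}.
\]
Then $\Pro(\Phi<x)\le2\Pro(\tilde\Phi\le x)$. If the sets are convex and $\varphi$ is convex-concave, then also $\Pro(\Phi>x)\le2\Pro(\tilde\Phi\ge x)$.

Apply this with $\mathbf G=[A,v]$ and $a=(w,-1)$, with $w$ in a compact set. Restrict $z$ to a ball and let its radius tend to infinity. For each realization both min-max values are eventually constant, so the two inequalities persist. They compare minima of $P_\sigma$ with minima of
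\[
\tilde P_\sigma(w):=\frac12\Big(\sqrt{1+\|w\|^2}\,\frac{\|\mathbf g\|}{\sqrt m}-\xi^Tw+\frac{h_0}{\sqrt m}\Big)_+^2+F_\sigma(w),
\]
where $h_0\sim\mathcal N(0,1)$. Let $\Bc$ be the closed ball about $0$ of radius $2+\sup_\sigma\alpha_\sigma$, which is at most $K$.

\begin{lem}\label{lem:aux}
Fix $\sigma>0$ and $0<\kappa\le1$. With probability at least $1-Ke^{-cm\kappa^2}$,
\[
\min_\Bc\tilde P_\sigma\le V_\sigma+K\kappa,\qquad
\tilde P_\sigma(w)\ge V_\sigma+c(\|w\|-\alpha_\sigma)^2-K\kappa\quad\text{for all }w\in\Bc .
\]
\end{lem}

\begin{proof}
Drop the index $\sigma$. We may assume $\kappa\ge K/\sqrt m$, since otherwise the claim is vacuous. By \eqref{eq:kkt}, $W=W(\xi)$ is the minimizer in
\[
e(\xi):=\min_w\Big\{\frac{r}{2\gamma}\|w\|^2-r\,\xi^Tw+F(w)\Big\}.
\]
Thus $W$ is $\gamma$-Lipschitz in $\xi$, $\|W(0)\|\le\alpha+\gamma\nu\le K$, and $\nabla e=-rW$. It follows that $\xi^TW$ and $F(W)=e-\frac r{2\gamma}\|W\|^2+r\,\xi^TW$ are locally Lipschitz in $\xi$, with gradients bounded by $K(1+\|\xi\|)$.

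Compose these two functions with the projection onto the ball $\|\xi\|\le\nu+1$. This makes them $K$-Lipschitz. It changes them with probability at most $e^{-m/2}$, and changes their means by at most $Ke^{-cm}$. Also $|\E\|W\|-\alpha|\le\gamma/\sqrt m$, by the Gaussian Poincar\'e inequality. Gaussian concentration now shows that, with the stated probability, the five quantities
\[
\|W\|-\alpha,\qquad \xi^TW-b,\qquad F(W)-\E F(W),\qquad \|\mathbf g\|/\sqrt m-1,\qquad h_0/\sqrt m
\]
are all at most $\kappa$ in absolute value.

On this event $W\in\Bc$ and $\tilde P(W)\le\frac12(r+K\kappa)^2+\E F(W)+\kappa\le V+K\kappa$. For $w\in\Bc$, use $\frac12x_+^2\ge rx-r^2/2$ and $F(w)\ge F(W)+r(\xi-W/\gamma)^T(w-W)$. This gives
\begin{align*}
\tilde P(w)&\ge r\sqrt{1+\|w\|^2}-\frac{r\|W\|\|w\|}{\gamma}+F(W)-r\,\xi^TW+\frac{r\|W\|^2}{\gamma}-\frac{r^2}2-K\kappa\\
&\ge V+rB(\|w\|,\alpha)-K\kappa .
\end{align*}
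Now apply \eqref{eq:apriori} and the lower bound on $B$.
\end{proof}

Take $\kappa=c_1\delta^2$, with $c_1=c_1(\eps)$ small. Suppose $0<\sigma_1\le\sigma_2$ and $V_{\sigma_2}-V_{\sigma_1}\le\kappa$. Let $\Bc'$ be the compact set of $w\in\Bc$ with $|\|w\|-\alpha_{\sigma_1}|\ge\delta/2$. By Lemma \ref{lem:aux} and the min-max theorem, outside an event of probability $Ke^{-cm\delta^4}$,
\[
\min_\Bc P_{\sigma_2}\le V_{\sigma_1}+K\kappa<V_{\sigma_1}+c\delta^2-K\kappa\le\min_{\Bc'}P_{\sigma_1}.
\]
For $\sigma\in[\sigma_1,\sigma_2]$ we have $P_{\sigma_1}\le P_\sigma\le P_{\sigma_2}$, so $\min_\Bc P_\sigma<\min_{\Bc'}P_\sigma$. The set $\Bc'$ contains the boundary of $\Bc$. By convexity, $P_\sigma$ therefore has a global minimizer, and all its global minimizers lie in $\Bc\setminus\Bc'$. Moreover $|\alpha_\sigma-\alpha_{\sigma_1}|\le\delta/2$, by \eqref{eq:stab}. So the conclusion of the theorem holds on all of $[\sigma_1,\sigma_2]$.

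Since $V_\sigma$ is monotone and bounded by $K$, the half-line $(0,\infty)$ is a union of at most $K/\kappa$ intervals on each of which $V_\sigma$ varies by at most $\kappa$. Each of them is an increasing union of compact intervals, so the same probability bound holds for it. A union bound gives the first statement of the theorem. The limits follow from Lemma \ref{lem:fp} and \eqref{eq:apriori}. \qed

\section{Proof of Theorem \ref{thm:norms}}
Since $f$ is a norm, $f_{\sigma'}(z)=f(\mu+z)-f(\mu)$ with $\mu=x_0/\sigma'$. So for $\sigma>0$, the vector $Z$ in Definition \ref{def:fp} is $\operatorname{prox}_{\tau f}(\mu+h)-\mu$, for a positive multiple $\mu$ of $x_0$. Put
\[
M:=\E\|h-Z\|^2=n-2N+R .
\]
The corresponding quantities for $Z=h-\Pi_\tau$ are
\[
N_0(\tau):=D(\tau)+C(\tau),\qquad M_0(\tau):=\E\|\Pi_\tau\|^2=n-2N_0(\tau)+D(\tau).
\]

\begin{lem}\label{lem:sv}
For every such $\mu$ and every $\tau>0$, we have $N\le N_0(\tau)$ and $M\le M_0(\tau)$. Also $N_0$ is nonincreasing and $M_0$ is nondecreasing.
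\end{lem}

\begin{proof}
All four quantities are sums over the blocks, and a weight only rescales $\tau$. So consider one block, with weight $1$ and size $d_1\times d_2$, $d_1\ge d_2$, in which $\mu$ has rank $k$. Let $Y=\mu+H$, with $H$ standard Gaussian, and let $y_1>\dots>y_{d_2}>0$ be its singular values. The proximal map soft-thresholds them, so $M=\E\sum_i\min(y_i,\tau)^2$.

By Stein's lemma, $N$ is the expected divergence of this map. By \cite{CST}, the divergence equals, almost everywhere,
\[
\Delta(Y)=\sum_i\Big[\mathbf 1\{y_i>\tau\}+(d_1-d_2)\Big(1-\frac\tau{y_i}\Big)_+\Big]+2\sum_{i<j}\frac{q(y_i^2)-q(y_j^2)}{y_i^2-y_j^2},\qquad q(x):=(x-\tau\sqrt x)_+ .
\]
Each quotient is an average of $q'(x)=(1-\frac{\tau}{2\sqrt x})\mathbf 1\{x>\tau^2\}$. This function takes values in $[0,1]$, is nondecreasing in $x$ and is nonincreasing in $\tau$. So every term of $\Delta$ is nondecreasing in the singular values and nonincreasing in $\tau$. The terms that involve an index $i\le k$ sum to at most
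\[
k(1+d_1-d_2)+2k(d_2-k)+k(k-1)=k(d_1+d_2-k).
\]

Let $U_1,U_2$ be the matrices of left and right singular vectors of $\mu$. The subdifferential consists of the matrices $U_1U_2^T+E$, where $\|E\|_{\rm op}\le1$, $U_1^TE=0$ and $EU_2=0$. Hence, for a standard Gaussian $(d_1-k)\times(d_2-k)$ matrix $\tilde H$ with singular values $\tilde y_i$,
\[
N_0(\tau)=k(d_1+d_2-k)+\E\Delta(\tilde H),\qquad M_0(\tau)=k\tau^2+\E\sum_i\min(\tilde y_i,\tau)^2 .
\]
This proves the monotonicity in $\tau$. The two inequalities follow once we couple $Y$ and $\tilde H$ so that $y_{k+i}\le\tilde y_i$ for all $i$.

Rotate so that only the first $k$ rows of $\mu$ are nonzero. The first $k$ rows of $Y$ have rank $k$ almost surely. Let the columns of $O\in\R^{d_2\times(d_2-k)}$ be an orthonormal basis of their kernel, chosen as a measurable function of those rows. The remaining rows of $Y$ are standard Gaussian and independent of $O$. So $YO$ consists of $k$ zero rows above a standard Gaussian matrix $\tilde H$. Cauchy interlacing for $Y^TY$ and $O^TY^TYO$ gives $y_{k+i}\le\tilde y_i$.
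\end{proof}

Let $(R,N,\tau)$ be the fixed point at a level $\sigma>0$. Put $G=\sqrt{m-R}$ and $G_0=\sqrt{m-D(\tau_0)}$. By \eqref{eq:fp},
\begin{equation}\label{eq:NM}
m-N=\frac{\la G}{\tau},\qquad M=n-m+\frac{2\la G}{\tau}-G^2 .
\end{equation}
The same identities hold for $N_0(\tau_0)$, $M_0(\tau_0)$, $G_0$ and $\tau_0$. Suppose that $\eta_\sigma>\eta(\la)$, that is, $G<G_0$.

First, $\tau<\tau_0$. Otherwise Lemma \ref{lem:sv} would give
\[
m-N=\la G/\tau<\la G_0/\tau_0=m-N_0(\tau_0)\le m-N_0(\tau)\le m-N .
\]
By \eqref{eq:RD}, $D(\tau)\ge R>D(\tau_0)$. Since $D$ is convex and $\tau<\tau_0$, we get $D'(\tau)<0$, so $C(\tau)>0$.

Second, $N>R$. Otherwise $N_0(\tau)-N>D(\tau)-R\ge0$. But the inequality $M\le M_0(\tau)$ says that $2(N_0(\tau)-N)\le D(\tau)-R$, a contradiction.

By \eqref{eq:NM}, the inequality $N>R$ means $G>\la/\tau$. The function $x\mapsto2\la x/\tau-x^2$ is decreasing for $x\ge\la/\tau$. Therefore
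\[
M>n-m+\frac{2\la G_0}{\tau}-G_0^2>n-m+\frac{2\la G_0}{\tau_0}-G_0^2=M_0(\tau_0)\ge M_0(\tau),
\]
which contradicts Lemma \ref{lem:sv}. Hence $\eta_\sigma\le\eta(\la)$ for all $\sigma>0$. Lemma \ref{lem:fp} shows that the supremum equals $\eta(\la)$. \qed

\section{Proof of Theorem \ref{thm:general}}
The subscript $0$ marks the quantities attached to the fixed point at $\sigma=0$.

\subsection{Part (i)}
The first inequality follows from Lemma \ref{lem:fp}. The second holds because every fixed point is admissible.

For \eqref{eq:theta}, put $d_*=D(\taubb)/m$. Apply \eqref{eq:key} with $u=\la/(\taubb\sqrt m)=\theta\sqrt{1-d_*}$. Since $\gamma-\alpha\sqrt{d_*}\ge\sqrt{1-d_*}$ for every $\alpha$, we obtain
\[
\tfrac14(1/\gamma+u)^2\ge u\sqrt{1-d_*}=\theta(1-d_*).
\]
So $1/\gamma\ge(2\sqrt\theta-\theta)\sqrt{1-d_*}$ for every admissible pair. Finally, $C(\taubb)=0$ gives $\map(\taubb)=\labb$, so $1+\eta(\labb)=1/(1-d_*)$. This proves \eqref{eq:theta}.

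\subsection{Part (ii)}
If $\la=\labb$, use \eqref{eq:theta} with $\theta=1$.

If $f$ is differentiable at $x_0$, then $S$ is a single point, $D$ is increasing and $N_0=n$. An admissible pair with $R>R_0$ has $N\le N_0$. It therefore has $\tau=\la\sqrt{m-R}/(m-N)<\tau_0$. By \eqref{eq:RD}, $R\le D(\tau)<R_0$, a contradiction. So $\omega(\la)=\eta(\la)$.

Now suppose that $S$ is not a single point and $\la\ne\labb$. Then $C(\tau_0)\neq0$. The maps $h\mapsto\Pi_{\tau_0}$ and $h\mapsto h-\Pi_{\tau_0}$ are firmly nonexpansive and nonconstant. Any such map $P$ satisfies $\E\,h^TP(h)\ge\E\|P(h)-P(0)\|^2>0$. Hence $0<N_0<n$. Also $N_0<m$, by \eqref{eq:fp}. So the constraints on $N$ in Definition \ref{def:omega} are slack at $(\alpha_0,b_0)$.

Next, $\sqrt D$ is strictly convex. Indeed, $\dist(h,tS)$ is convex in $t$, and $\sqrt{D(t)}$ is its $L^2$ norm. Equality in the triangle inequality would make $\dist(\cdot,t_1S)$ and $\dist(\cdot,t_2S)$ proportional for some $t_1\ne t_2$. That would force $t_1S=t_2S$, which is impossible because $\dist(0,S)>0$. By \eqref{eq:psi}, $\psi$ is strictly convex as well.

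Let $\psi^*(y):=\sup_{u\ge0}\{uy-\psi(u)\}$. The remaining constraint in \eqref{eq:adm2} is $\Lambda\ge0$, where
\[
\Lambda(\alpha,b):=r(1/\gamma-r)-\alpha\,\psi^*(b/\alpha),\qquad r=\gamma-b .
\]
We have $\alpha_0>0$ and $\psi(r_0)=r_0\alpha_0/\gamma_0$. So at $(\alpha_0,b_0)$, equality holds in \eqref{eq:adm2} for $u=r_0$. Thus $\Lambda(\alpha_0,b_0)=0$, and $r_0$ is the unique maximizer in $\psi^*(b_0/\alpha_0)$. It follows that $\psi^*$ is finite and continuous near $b_0/\alpha_0$, and is differentiable there with derivative $r_0$ \cite[Thms.~23.5 and 25.1]{Roc}. Consequently
\[
\partial_b\Lambda(\alpha_0,b_0)=(2r_0-1/\gamma_0)-r_0=-\gamma_0\,C(\tau_0)/m\ne0 .
\]
Hence $\Lambda(\alpha_0,b)>0$ for some $b$ near $b_0$. By continuity, $(\alpha,b)$ is admissible for some $\alpha>\alpha_0$. So $\omega(\la)>\eta(\la)$.

\subsection{Part (iii)}
\paragraph{A body of revolution with the same $D$.}
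For $s\in\Hc$ with values in $\bar S$, put
\[
\pi(s):=\big(\|s-\langle s,\xi\rangle\xi/\nu^2\|_\Hc,\ \langle s,\xi\rangle/\nu\big)\in[0,\infty)\times\R .
\]
Let $\Sigma$ be the closed convex hull of these points. It is compact. Replacing $s(h)$ by $s(-h)$ shows that it is symmetric in the second coordinate. We have $\|s-u\xi\|_\Hc=\|\pi(s)-(0,u\nu)\|$. The first coordinate of $\pi$ is convex in $s$ and the second is linear, so taking the convex hull does not decrease the distance to $(0,u\nu)$. Therefore
\begin{equation}\label{eq:plane}
\dist\big((0,u\nu),\Sigma\big)=\psi(u)\qquad(u\ge0).
\end{equation}
In particular $0\notin\Sigma$.

Write $x=(x_1,x_\perp)\in\R\times\R^{n-1}$, and let $\bar S^\circ:=\{x:(x_1,\|x_\perp\|)\in\Sigma\}$. This set is compact and convex. Its support function is
\[
F_0^\circ(x)=\max_{q\in\Sigma}\{q_1x_1+|q_2|\,\|x_\perp\|\}.
\]
Put $\hat h:=h_\perp/\|h_\perp\|$ and $\xi':=(0,\nu\hat h)$. Then
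\[
m\|\xi-\xi'\|_\Hc^2=1+\E(\|h_\perp\|-\sqrt n)^2\le1+\E(\|h_\perp\|^2-n)^2/n\le3 .
\]
By \eqref{eq:plane}, $\dist(u\xi',\bar S^\circ)=\psi(u)$. By \eqref{eq:psi}, any instance with subdifferential $(m/\la)\bar S^\circ$ therefore has $|\sqrt{D^\circ}-\sqrt D|\le\sqrt3$. For $m\ge K$, it satisfies \eqref{eq:regime} with $\eps/2$ in place of $\eps$.

\paragraph{Realizing an admissible pair.}
Let $(\alpha,b)$ be admissible. Since $\psi(u)\le\psi(0)+u\nu$, letting $u\to\infty$ in \eqref{eq:adm2} gives $b\le\alpha\nu$. Define the planar vectors
\[
w:=\big(-\sqrt{\alpha^2-b^2/\nu^2},\ b/\nu\big),\qquad p:=r\big((0,\nu)-w/\gamma\big).
\]
Then $\|w\|=\alpha$ and $p^Tw=r(1/\gamma-r)$. By \eqref{eq:adm2}, $w_2\ge0$ and $p_2\ge0$. We claim that
\begin{equation}\label{eq:support}
q^Tw\le p^Tw\qquad\text{for all }q\in\Sigma .
\end{equation}
By symmetry we may assume $q_2\ge0$. From \eqref{eq:adm2} and \eqref{eq:plane},
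\[
p^Tw\ge u\nu w_2-\alpha\|(0,u\nu)-q\|\qquad\text{for all }u\ge0 .
\]
If $w_1<0$, choose $u\nu=q_2+q_1w_2/|w_1|$. Then $(0,u\nu)-q$ is a nonnegative multiple of $w$, and the right side equals $q^Tw$. If $w_1=0$, let $u\to\infty$. This proves \eqref{eq:support}.

Now put
\[
\ell(x):=p_1x_1+p_2\|x_\perp\|,\qquad F^\circ:=\max\{F_0^\circ,\ell\},\qquad W^\circ:=(w_1,w_2\hat h).
\]
We have $\|W^\circ\|_\Hc=\alpha$ and $\langle\xi',W^\circ\rangle=b$. The vector $r(\xi'-W^\circ/\gamma)=(p_1,p_2\hat h)$ is a subgradient of $\ell$ at $W^\circ$. By \eqref{eq:support}, $F^\circ(W^\circ)=\ell(W^\circ)$, so it is a subgradient of $F^\circ$ too. Let $J'$ be the functional $J_{F^\circ}$ with $\xi'$ in place of $\xi$. We have just verified \eqref{eq:kkt} for $J'$, so \eqref{eq:growth} holds for $J'$ at $W^\circ$.

Let $F\ge F_0^\circ$ be convex, with $F(0)=0$ and $\sup|F-F^\circ|\le m^{-1/2}$. The minimizer $W_F$ of $J_F$ has norm at most $K$, by \eqref{eq:apriori}. On the ball of radius $K$ in $\Hc$ we have $|J_F-J'|\le Km^{-1/2}$. Hence $J'(W_F)\le J'(W^\circ)+Km^{-1/2}$, and so
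\begin{equation}\label{eq:real}
\big|\|W_F\|_\Hc-\alpha\big|\le Km^{-1/4}.
\end{equation}

\paragraph{Conclusion.}
Take an admissible pair with $\alpha^2=\omega(\la)$, and define
\[
f^\circ(x):=\frac m\la\max\{F_0^\circ(x),\ \ell(x)-1\}.
\]
Near the origin $f^\circ=(m/\la)F_0^\circ$, so $\partial f^\circ(0)=(m/\la)\bar S^\circ$. This set does not contain $0$. Moreover $(\la/m)f^\circ_\sigma=\max\{F_0^\circ,\ell-1/\sigma\}$ is uniformly within $1/\sigma$ of $F^\circ$. So \eqref{eq:real} gives the claim about $\eta_\sigma^\circ$ for $\sigma\ge\sqrt m$.

Finally, apply the same construction to the pair $(\alpha_0,b_0)$. The subgradient $s=r_0(\xi-W_0/\gamma_0)$ of $F_0$ takes values in $\bar S$, and $\pi(s)=p$. So in this case $p\in\Sigma$ and $F^\circ=F_0^\circ$. Now \eqref{eq:real} with $F=F_0^\circ$ gives the claim about $\eta^\circ(\la)$. \qed

\section{Proof of Theorem \ref{thm:counter}}
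Where $\sum_ix_i<0$, we have $f(x)=\sum_i[(x_i)_++L(x_i)_-]$. Let $k=n/10$, let $e_i$ be the standard basis vectors, and consider
\[
x_0'=-e_1,\qquad x_0=-e_1+\vartheta(e_2+\dots+e_k),\qquad 0<\vartheta<1/k .
\]
Primes will refer to $x_0'$. The subdifferentials are
\[
S'=\{-L\}\times[-L,1]^{n-1},\qquad S=\{-L\}\times\{1\}^{k-1}\times[-L,1]^{n-k}.
\]
They do not depend on $\vartheta$. Let $Q$ be the standard Gaussian tail function, and put $\rho(\tau):=\E(h_1-\tau)_+^2$. Then
\begin{align*}
D(\tau)&=k+(L^2+k-1)\tau^2+(n-k)\big(\rho(\tau)+\rho(L\tau)\big),\\
D(\tau)+C(\tau)&=k+(n-k)\big(Q(\tau)+Q(L\tau)\big).
\end{align*}
The same formulas with $k=1$ hold for $x_0'$. All limits below are as $L\to\infty$, uniformly in $n\ge L^3$.

\paragraph{The signal $x_0$.}
For fixed $\tau>0$, $D(\tau)/n\to0.1(1+\tau^2)+0.9\rho(\tau)$. This limit is less than $0.467$ at $\tau=0.13$ and less than $0.382$ at $\tau=0.3$. Also $(D+C)(0.3)/n\to0.1+0.9Q(0.3)<0.445$. So for large $L$, \eqref{eq:regime} holds with $t=0.3$ and $\eps=\eps(L)$. It also holds for $x_0'$, since $S\subset S'$.

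For large $L$ we have $\map(0.3)\ge0.02\sqrt n>\la$, so $\tau_0<0.3$. On the other hand, $(D+C)(\tau_0)<m$ forces $Q(\tau_0)<4/9$, so $\tau_0>0.13$. By convexity $D(\tau_0)\le0.47n$. Hence $\eta(\la)\le0.47/0.03<16$.

\paragraph{The signal $x_0'$.}
Its threshold $\tau'$ at $\sigma=0$ satisfies $\la\ge\tau'(m-N_0')/\sqrt m$, by \eqref{eq:fp}. Therefore
\[
\tau'\Big(\frac12-\frac1n-Q(\tau')-Q(L\tau')\Big)\le\frac1{\sqrt2\,L}.
\]
This forces $\tau'\to0$. The value of $D$ for $x_0'$ at $\tau'$ is at least $(n-1)\rho(\tau')=(1-o(1))m$. So $\eta'(\la)\to\infty$. Fix $L$ so large that all of the above holds and $\eta'(\la)\ge T+2$.

\paragraph{Comparison.}
Fix $n$. By Lemma \ref{lem:fp}, there is $\sigma>0$ with $\eta'_\sigma\ge T+1$. For this $\sigma$, the functions $F_\sigma$ of $x_0$ and of $x_0'$ differ by $O(\vartheta)$ uniformly on $\R^n$, because $f$ is Lipschitz. So the two functionals $J_{F_\sigma}$ differ by $O(\vartheta)$ uniformly on $\Hc$. By \eqref{eq:growth}, $\eta_\sigma\to\eta'_\sigma$ as $\vartheta\to0$. For small $\vartheta$ we conclude that $\eta_\sigma\ge T$. \qed

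\end{document}
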